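# Smooth components of Spaltenstein varieties with any number of nearly equal Jordan blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäfer showed that the components of a Spaltenstein variety with two Jordan blocks are iterated $\mathbb P^1$-bundles described by graphs. We allow any number of Jordan blocks, with sizes differing by at most one. We prove that a component is smooth if and only if it is a tower of Grassmann bundles, and that this happens exactly when it comes from a triangulation of a polygon. In particular, we classify the smooth components of all rectangular Springer fibres. The main tool is a graphical formula for the tangent space at a distinguished point. For Jordan type $(3,3,1)$ we exhibit a smooth component that is not an iterated bundle of Grassmannians.

## 1. Introduction

We work over $\mathbb C$, and all varieties are reduced. Let $N$ be a nilpotent endomorphism of $V$ of Jordan type $\lambda$, and let $0=d_0<\dots<d_n=\dim V$ with $n\ge2$. The *Spaltenstein variety* is
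$$X=\{0=F_0\subset\dots\subset F_n=V:\ \dim F_a=d_a,\ NF_a\subset F_{a-1}\}.$$
For $d_a=a$ it is the Springer fibre. By Spaltenstein [Sp], a nonempty $X$ has pure dimension
$$\sum_j\binom{\lambda'_j}{2}-\sum_a\binom{d_a-d_{a-1}}{2},\tag{1}$$
where $\lambda'$ is the conjugate partition.

### Previous results

* **Two blocks.** All components are iterated $\mathbb P^1$-bundles. This is due to Fung [Fu] for Springer fibres. Stroppel and Webster [SW] treated attracting cells and intersections. Schäfer [Sch] extended these results to Spaltenstein varieties, using dependence graphs.
* **Shapes with only smooth components.** Building on Vargas [Va] and Fung, Fresse and Melnikov [FM1] proved that all Springer components are smooth exactly for hooks, two-row shapes, $(a,b,1)$ and $(2,2,2)$.
* **Two columns ($N^2=0$).** The smooth Springer components were classified in [Fr1, FM2] and shown to be iterated Grassmannian bundles in [FMS]. Cummings [Cu] showed that for $(2,\dots,2)$ they correspond to webs that are forests.
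* **Other shapes.** Smoothness is understood for special families of components [Fr2, GZ, KP]. For $(k,k,k)$, the components are indexed by $\mathfrak{sl}_3$-webs [FKK].

To my knowledge, outside the two-column case the smooth components had not been classified for any infinite family of Springer fibres having singular components.

### New results

Fix $m\ge1$. Call a partition **balanced** if it has at most $m$ parts and, after padding with zeros to $m$ parts, its parts differ by at most one. By choosing $m$ suitably we obtain all shapes $((k+1)^r,k^s)$. These include all rectangles and all two-column shapes.

Assume that $\lambda$ is balanced and $X\neq\emptyset$. Draw a convex polygon with vertices $0,1,\dots,n$. A diagonal $ab$, with $a<b$, is a **chord** of an irreducible component $Z\subset X$ if $N$ has balanced type on $F_b/F_a$ for generic $F\in Z$. For a triangulation $\Delta$ of the polygon, put
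$$Z_\Delta=\{F\in X:\ F_b/F_a\text{ has balanced type for every diagonal }ab\text{ of }\Delta\}.$$
For a triangle $a<c<b$, let $\sigma,\rho\in\{0,\dots,m-1\}$ be the residues of $d_c-d_a$ and $d_b-d_a$ modulo $m$. Put
$$\mathrm{Gr}_{acb}=\begin{cases}\mathrm{Gr}(\sigma,\rho)&\text{if }\sigma\le\rho,\\ \mathrm{Gr}(\sigma-\rho,\,m-\rho)&\text{if }\sigma>\rho.\end{cases}$$

**Theorem A.** *Let $\lambda$ be balanced.*

1. *Every $Z_\Delta$ is an irreducible component of $X$. It is a tower of Grassmann bundles whose fibres are the $\mathrm{Gr}_{acb}$, one for each triangle of $\Delta$. Its Poincaré polynomial is the product of the corresponding Gaussian binomial coefficients.*
2. *For an irreducible component $Z$ of $X$, the following are equivalent:*
   * *(a) $Z$ is smooth;*
   * *(b) $Z$ is a tower of Grassmann bundles;*
   * *(c) $Z=Z_\Delta$ for some triangulation $\Delta$;*
   * *(d) every maximal noncrossing set of chords of $Z$ is a triangulation.*

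Schäfer shows that every generalised component for two blocks is isomorphic to a Springer component of some type $(k,k)$. For $m=2$, condition (d) always holds (Remark 5.3). So Theorem A extends her bundle theorem for components to any number of blocks, and identifies exactly the components for which it remains true.

There are three further results.

* **Theorem B** (Section 2) extends her dependence graphs. It computes a tangent space, and thereby decides smoothness, for a class of subvarieties that includes the irreducible components of arbitrary intersections of components.
* **Corollary C** (Section 6) turns Theorem A into a test on standard tableaux. For $(k,k,k)$, a component is smooth exactly when its web is a forest.
* **Proposition D** (Section 6) shows that (a)$\Rightarrow$(b) can fail when the block sizes differ by two.

I do not classify smooth components for unbalanced $\lambda$, and I claim no bundle structure for intersections or attracting cells when $m\geq 3$.

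Viewing flags as polygons of lattices follows [FKK]. Testing smoothness at a single flag is Fresse's strategy in [Fr1]. Theorems A and B are analogues of results on Schubert varieties by Ryan and Wolper [Ry, Wo] and by Lakshmibai and Seshadri [LS], respectively. Those results are not used in the proofs.

## 2. Lattices and dependence graphs

### Polygons of lattices

Let $\mathcal V$ be the space of formal sums $\sum_{p\in\mathbb Z}c_pe_p$ with $c_p=0$ for $p\gg0$. Setting $te_p=e_{p-m}$ makes it an $m$-dimensional vector space over $\mathbb C((t))$. Let $\Lambda_d$ consist of the sums supported on $p\le d$, and let $E_d=\operatorname{span}(e_p:p>d)$.

A *lattice* is a $t$-stable subspace $L$ with $\Lambda_{-M}\subset L\subset\Lambda_M$ for some $M$. Its *degree* is $\dim(L/\Lambda_{-M})-M$, and its *colour* is its degree modulo $m$. Lattices $L,L'$ are **incident** if $tL\subset t^rL'\subset L$ for some $r\in\mathbb Z$. This relation is symmetric, is unchanged by multiplying either lattice by a power of $t$, and is a closed condition for fixed degrees. We use two elementary facts.

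* **(I1)** If $L,L'$ are incident, then for all $r,s$ one of $t^rL$, $t^sL'$ contains the other.
* **(I2)** Lattices $L\subset L'$ are incident if and only if $t$ has balanced type on $L'/L$. If $\dim L'/L\le m$, this means $tL'\subset L$.

For any integers $\mathbf d=(d_0,\dots,d_n)$, define
$$X(\mathbf d)=\{(L_0,\dots,L_n):\ \deg L_a=d_a,\ L_0=\Lambda_{d_0},\ L_n=\Lambda_{d_n},\ L_{a-1}\text{ incident with }L_a\}.$$
The lattices $L_0$ and $L_n$ are also incident. After rescaling by powers of $t$, we may assume $0\le d_a-d_{a-1}\le m$. Then $F_a=L_a/L_0$ identifies $X(\mathbf d)$ with a Spaltenstein variety for $t$ acting on $\Lambda_{d_n}/\Lambda_{d_0}$, with repeated subspaces allowed. Every nonempty Spaltenstein variety of balanced type arises this way. By (I2), a diagonal $ab$ is a chord of $Z$ exactly when $L_a,L_b$ are incident throughout $Z$.

A **cut** is an unordered partition of $\mathbb Z/m$ into two nonempty cyclic intervals. The number of cuts separating the colours of vertices $a$ and $b$ is $h(a,b)=\rho(m-\rho)$, where $\rho$ is the residue of $d_b-d_a$. Formula (1) becomes
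$$\dim X(\mathbf d)=\frac12\Big(\sum_{a=1}^n h(a-1,a)-h(0,n)\Big).\tag{2}$$

### Configuration varieties

Let $I$ be the group of $\mathbb C((t))$-linear automorphisms preserving every $\Lambda_d$. Let $\mathbb T$ be the torus of maps $e_p\mapsto\chi_pe_p$ for which $\chi_{p+1}/\chi_p$ has period $m$. The group $H=I\mathbb T$ acts on lattices. On each $\Lambda_M/\Lambda_{-M}$ it acts through a connected solvable algebraic group.

A **configuration variety** is an irreducible closed $H$-stable set $Y$ of finite tuples $(L_a)$ of lattices of fixed degrees $d_a$, all lying between some $\Lambda_{-M}$ and $\Lambda_M$. Components of $X(\mathbf d)$ are examples, as are the irreducible components of their intersections.

An $I$-stable lattice is a coordinate lattice, and it is stable under $e_p\mapsto e_p+e_{p-1}$. Hence it is some $\Lambda_d$. By Borel's fixed point theorem, every nonempty closed $H$-stable set of tuples therefore contains
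$$z=(\Lambda_{d_a})_a .$$
Applying this to the singular locus shows that $Y$ is smooth if and only if it is smooth at $z$.

The **nodes** of $Y$ are the symbols $t^rL_a$ for $r\in\mathbb Z$, together with the *fixed nodes* $\Lambda_d$. Each node $v$ defines a lattice-valued function $L_v$ on $Y$. Write $u\preceq v$ if $L_u\subset L_v$ throughout $Y$. The **dependence graph** $G$ joins $u$ and $v$ whenever $u\preceq v$.

For $i<j$, let $G[i,j)$ be the finite subgraph on the nodes with $i\le\deg v<j$. Its fixed nodes all lie in one connected component. Let $c(i,j)$ be the number of other connected components.

**Theorem B.** *For every configuration variety $Y\subset X(\mathbf d)$,*
$$\dim T_zY=\sum_{i=0}^{m-1}\ \sum_{j=i+1}^{i+m-1}c(i,j).$$
*Thus $Y$ is smooth if and only if this sum equals $\dim Y$. In that case $Y$ consists of all points of $X(\mathbf d)$ satisfying the inclusions in its dependence graph.*

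A reducible intersection of components is always singular, since all its irreducible components contain $z$.

### Coordinates

Let $Y$ be any configuration variety. Let $Y^\circ$ be the affine open neighbourhood of $z$ on which $\mathcal V=L_v\oplus E_{\deg v}$ for all $v$. On $Y^\circ$, let $\pi_v$ be the projection onto $E_{\deg v}$ along $L_v$, and write
$$\pi_ve_i=\sum_{j>\deg v}x^v_{ij}\,e_j\qquad(i\le\deg v).$$
We have $x^{tv}_{i-m,j-m}=x^v_{ij}$, and $x^v_{ij}=0$ for fixed nodes. These functions generate $R=\mathbb C[Y^\circ]$ and the maximal ideal $\mathfrak n$ of $z$.

The torus $\mathbb T$ grades $R$ by $\bigoplus_{c\in\mathbb Z/m}\mathbb N\alpha_c$, with $x^v_{ij}$ of weight $\alpha_i+\dots+\alpha_{j-1}$. Since $R_0=\mathbb C$, if $Y$ is smooth then $R$ is a polynomial ring on homogeneous generators.

If $u\preceq v$, then $\pi_v\pi_u=\pi_v$. When both nodes lie in $G[i,j)$, this gives
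$$x^v_{ij}-x^u_{ij}=\sum_{\deg u<k\le\deg v}x^u_{ik}\,x^v_{kj}\ \in\ \mathfrak n^2.\tag{3}$$

## 3. The tangent space

We show that (3) accounts for all linear relations in $\mathfrak n/\mathfrak n^2$.

For nodes $u,v$ of degrees $a\le b$, let $\varphi_{uv}$ be the coefficient of $e_{b+1}$ in $\pi_v(e_a-\pi_ue_a)$. It has weight $\alpha_a+\dots+\alpha_b$, and it vanishes wherever $L_u\subset L_v$.

**Lemma 3.1.** *If $b-a\le m-2$ and $\varphi_{uv}=0$ on $Y^\circ$, then $u\preceq v$.*

*Proof.* The same formula defines a function $\varphi$ on all pairs of lattices complementary to $E_a$ and $E_b$ respectively. The vector $e_a-\pi_ue_a$ is the unique element of $L_u\cap(e_a+E_a)$. Hence $\varphi$ is invariant under the group $U^-$ of $\mathbb C((t))$-linear automorphisms $\gamma$ with $\gamma E_p=E_p$ and $\gamma e_p\in e_p+E_p$ for all $p$.

If $g\in GL(\mathcal V)$ satisfies $g\Lambda_p\oplus E_p=\mathcal V$ for all $p$, then $g\in U^-I$. Indeed, define $\gamma e_p$ to be the unique element of $g\Lambda_p\cap(e_p+E_p)$. Then $\gamma\Lambda_p=g\Lambda_p$ for all $p$, and $\gamma\in U^-$.

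Let $g\in SL(\mathcal V)$. Write it as a product of elementary matrices, and multiply their off-diagonal entries by $\tau\in\mathbb C$. This gives a family $g(\tau)$ with $g(0)=1$ and $g(1)=g$. By the previous paragraph, $g(\tau)\in U^-I$ for all but finitely many $\tau$. Since $Y$ is $I$-stable, continuity in $\tau$ gives $\varphi(gL_u,gL_v)=0$ for every point of $Y$, whenever this value is defined.

Suppose that $L_u\not\subset L_v$ at some point of $Y$. Let $\nu_1\ge\dots\ge\nu_m$ be their relative position: $L_u$ has a $\mathbb C[[t]]$-basis $(f_l)$ such that $(t^{-\nu_l}f_l)$ is a basis of $L_v$. Then $\sum\nu_l=s:=b-a$ and $\nu_m<0$. The group $SL(\mathcal V)I$ is transitive on pairs of degrees $(a,b)$ in position $\nu$, so $\varphi$ vanishes on all such pairs where it is defined.

The closure order on relative positions is the dominance order. Moreover, $\nu$ dominates
$$\nu^0=(1^{s+1},0^{m-s-2},-1).$$
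To see this, take $l<m$. If $\nu_l\geq1$, the $l$-th partial sum of $\nu$ is at least $l$. Otherwise it is at least $s-\nu_m\ge s+1$.

So $\varphi$ also vanishes on pairs in position $\nu^0$. But the pair
$$\Lambda_a,\qquad \Lambda_{a-1}+\operatorname{span}(e_a-e_{b+1},\,e_{a+1},\dots,e_b)$$
is in position $\nu^0$ and has $\varphi=1$. This is a contradiction. ∎

The next lemma is linear algebra. Let $W$ be a finite-dimensional vector space, and let $\mathcal E=(\mathcal E^d)$ be a variable complete flag in $W$, indexed by codimension. For a $d$-dimensional subspace $U$, let $\pi_U$ be the projection onto $\mathcal E^d$ along $U$. It is a rational function of $\mathcal E$.

Given $0\neq p\in W$, call a possibly empty sequence $(U_1,\dots,U_k)$ of nonzero proper subspaces **$p$-reduced** if the dimensions strictly increase, $p\notin U_1$, and $U_l\not\subset U_{l+1}$ for all $l$.

**Lemma 3.2.** *The rational functions $\mathcal E\mapsto\pi_{U_k}\cdots\pi_{U_1}p$, for distinct $p$-reduced sequences, are linearly independent over $\mathbb C$.*

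*Proof.* Consider a nontrivial relation with all coefficients nonzero. We induct on the greatest length occurring, for all $p$ simultaneously. Length zero is impossible because $p\ne0$.

Among the first terms of the sequences, choose $U$ of least dimension $d$. The relation involves only $\mathcal E^d,\mathcal E^{d+1},\dots$, and $d$-dimensional subspaces occur only as first terms. Choose $0\ne p'\in U$ outside every occurring subspace that does not contain $U$.

Fix generic $\mathcal E^{d+1}\supset\mathcal E^{d+2}\supset\cdots$. Then $\mathcal E^{d+1}$ is complementary to $U+\mathbb Cp$. It is also complementary to $U'+\mathbb Cp'$ for every other occurring $U'$ of dimension $d$. Put
$$\mathcal E^d=\mathcal E^{d+1}+\mathbb C(p'+\tau p).$$
Then $\pi_Up=p+p'/\tau$, while all the other projections are regular at $\tau=0$.

The residue at $\tau=0$ is therefore a nontrivial relation among the functions $\pi_{U_k}\cdots\pi_{U_2}p'$ belonging to the sequences with $U_1=U$. Their tails $(U_2,\dots,U_k)$ are distinct, $p'$-reduced and shorter. This contradicts the induction hypothesis. ∎

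**Proposition 3.3.** *Let $Y$ be any configuration variety. Let $1\le j-i\le m-1$ and $\beta=\alpha_i+\dots+\alpha_{j-1}$. Choose one node $v$ from each connected component of $G[i,j)$ that contains no fixed node. Then the corresponding $x^v_{ij}$ form a basis of $(\mathfrak n/\mathfrak n^2)_\beta$.*

*Proof.* They span by (3). To prove independence, identify any nodes that define the same function on $Y$.

Let $S$ be the polynomial ring on the symbols $x^v_{pq}$, subject only to the translation rule and the vanishing for fixed nodes. Since $\beta$ has no repeated $\alpha_c$ and omits at least one, $S_\beta$ is spanned by the monomials
$$x^{v_1}_{k_0k_1}x^{v_2}_{k_1k_2}\cdots x^{v_l}_{k_{l-1}k_l},\qquad i=k_0<\dots<k_l=j.\tag{4}$$
Let $[v]\in\mathbb C^{c(i,j)}$ be the basis vector indexed by the component of $v$, with $[v]=0$ on the component of the fixed nodes. Define $\theta:S_\beta\to\mathbb C^{c(i,j)}$ by sending $x^v_{ij}$ to $[v]$ and products of two or more variables to zero. It suffices to prove that $\theta(f)=0$ whenever $f$ vanishes on $Y^\circ$.

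*Step 1: a spanning set.* For a sequence $\gamma=(v_1,\dots,v_k)$ with $i\le\deg v_1<\dots<\deg v_k=j-1$, let $\psi_\gamma\in S_\beta$ be the coefficient of $e_j$ in $\pi_{v_k}\cdots\pi_{v_1}e_i$. Its linear part is $x^{v_1}_{ij}$, so $\theta(\psi_\gamma)=[v_1]$.

The operator $P_k=\pi_{\Lambda_{k-1}}-\pi_{\Lambda_k}$ is the coordinate projection onto $\mathbb Ce_k$. Thus the monomial (4) is the coefficient of $e_j$ in
$$\pi_{\Lambda_{j-1}}\,\pi_{v_l}P_{k_{l-1}}\pi_{v_{l-1}}\cdots P_{k_1}\pi_{v_1}e_i .$$
Expanding the $P_k$ gives products of projections applied in weakly increasing order of degree. Repeated degrees can be removed, because $\pi_w\pi_v=\pi_v$ when $\deg w=\deg v$. Hence the $\psi_\gamma$ span $S_\beta$.

*Step 2: reduction.* If $v_l\preceq v_{l+1}$, deleting $v_l$ changes neither $\psi_\gamma|_{Y^\circ}$ nor $\theta(\psi_\gamma)$. If $\Lambda_i\preceq v_1$, both are zero. We may therefore assume that $f$ is a combination of $\psi_\gamma$ with $\gamma$ *reduced*, meaning that $\Lambda_i\not\preceq v_1$ and $v_l\not\preceq v_{l+1}$ for all $l$.

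*Step 3: the reduced $\psi_\gamma$ are linearly independent on $Y^\circ$.* Let $W=E_{i-1}/E_j$, with basis $e_i,\dots,e_j$. For $y\in Y^\circ$ and $v\in G[i,j)$, let $U_v(y)$ be the image of $L_v\cap E_{i-1}$ in $W$. Then $\pi_v$ induces on $W$ the projection $\pi_{U_v(y)}$ for the flag $\mathcal E_0$ induced by the $E_d$.

If $u\preceq v$, then $U_u(y)\subset U_v(y)$. Conversely, this inclusion implies $\varphi_{uv}(y)=0$. By Lemma 3.1 and the irreducibility of $Y$, we can fix $y$ such that
$$U_u(y)\subset U_v(y)\iff u\preceq v$$
for all nodes of $G[i,j)$. Since $U_{\Lambda_i}=\mathbb Ce_i$, distinct reduced $\gamma$ give distinct $e_i$-reduced sequences.

The indices $i,\dots,j$ are distinct modulo $m$. So the upper triangular group $B\subset GL(W)$ embeds in $I$, acting $t$-periodically and fixing the basis vectors of all other residues. It preserves $E_{i-1}$ and $E_j$. For generic $b\in B$ we thus have $by\in Y^\circ$ and $U_v(by)=bU_v(y)$.

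A relation among the $\psi_\gamma(by)$ is therefore a relation among the vectors
$$\pi_{U_{v_k}(y)}\cdots\pi_{U_{v_1}(y)}e_i$$
computed for the flag $b^{-1}\mathcal E_0$. Here we use that $b^{-1}e_i$ is a multiple of $e_i$. These flags are dense in the flag variety, so Lemma 3.2 shows that the relation is trivial.

Hence $f|_{Y^\circ}=0$ implies $\theta(f)=0$. ∎

**Proof of Theorem B.** Suppose $j-i\ge m$. Then $G[i,j)$ contains a translate of every $L_a$. Translates of one lattice are nested, translates of consecutive lattices are nested by (I1), and $L_0=\Lambda_{d_0}$. So $G[i,j)$ is connected, and (3) gives $x^v_{ij}\in\mathfrak n^2$ for all $v$.

The remaining intervals $[i,j)$, taken modulo translation by $m$, have distinct weights. Proposition 3.3 now gives the formula for $\dim T_zY$.

Suppose that $Y$ is smooth, and let $Q\supset Y$ be the closed $H$-stable subset of $X(\mathbf d)$ defined by its inclusions. The relations (3) hold on $Q$, so $\dim T_zQ\le\dim Y$. Hence $Q$ is smooth at $z$, of dimension $\dim Y$. Every irreducible component of $Q$ contains $z$, so $Q=Y$. ∎

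## 4. Inclusions on a smooth configuration variety

Theorem B concerns inclusions, whereas chords concern incidences. Smoothness lets us pass from the first to the second.

**Lemma 4.1.** *Let $m\ge2$, and let $Y$ be a smooth configuration variety. Suppose that $u\preceq v$ have degrees $a$ and $a+2$, and that $tv\not\preceq u$. Then there is a node $w$ of degree $a+1$ with $u\preceq w\preceq v$.*

*Proof.* On $Y^\circ$, the projection $\pi_u$ identifies $L_v/L_u$ with $L_v\cap E_a$. This space has basis
$$\ell=e_{a+1}-\pi_ve_{a+1},\qquad \ell'=e_{a+2}-\pi_ve_{a+2}.$$
Since $t$ is nilpotent on $L_v/L_u$, there are $f,g,k\in R$ with
$$\pi_u(t\ell')=f\ell+g\ell',\qquad \pi_u(t\ell)=-g\ell+k\ell',\qquad g^2=-fk.$$
Here $f=\varphi_{tv,u}$, which is nonzero by Lemma 3.1. With $\delta=\sum_c\alpha_c$, the weights of $f$ and $g$ are $\delta-\alpha_{a+1}$ and $\delta$.

The ring $R$ is a graded polynomial ring, and the weight of $f$ has no repeated $\alpha_c$. Therefore $f$ is squarefree. Since $f$ divides $g^2$, we get $g=f\xi$ with $\xi\in R_{\alpha_{a+1}}$. Any element of this weight is a linear combination of the $x^w_{a+1,a+2}$ with $\deg w=a+1$.

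On the dense $H$-stable open set where $tL_v\not\subset L_u$, the lattice $L_*=L_u+tL_v$ has degree $a+1$. Adjoin it to the tuple and take the closure. This gives a configuration variety $\widehat Y$.

Where $f\neq0$ we have $L_*=L_u+\mathbb C(\ell+\xi\ell')$, so $x^*_{a+1,a+2}=-\xi$. By Proposition 3.3 for $\widehat Y$, the new node cannot be isolated in the subgraph of degree $a+1$. It is therefore joined to an old node $w$ of the same degree, which means that $L_*=L_w$. ∎

Call an edge $u\preceq v$ an **incidence edge** if $L_u,L_v$ are incident throughout $Y$.

**Proposition 4.2.** *Let $Y$ be a smooth configuration variety, and let $1\le j-i\le m-1$. Deleting all non-incidence edges does not change the connected components of $G[i,j)$.*

*Proof.* Let $u\preceq v$ have degrees $a\le b$, with $s=b-a\le m-2$. We show by induction on $s$ that $u$ and $v$ are joined by a path of incidence edges in $G[a,b+1)$. This is clear if $tv\preceq u$, which always holds for $s\le1$. So assume $s\ge2$ and $tv\not\preceq u$.

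We reduce to Lemma 4.1 by passing to a fixed locus. Let $\Sigma$ be the set of residues of $a+2,\dots,b-1$; it is empty if $s=2$. Write
$$\mathcal V=\mathcal V'\oplus\bigoplus_{c\in\Sigma}\mathcal V_c,$$
where $\mathcal V_c$ is the coordinate summand of residue $c$. Let $D\subset I$ be the torus that scales the $\mathcal V_c$ independently and fixes $\mathcal V'$.

Let $Y'$ be the connected component of $Y^D$ containing $z$. Fixed loci of tori on smooth varieties are smooth. So $Y'$ is smooth and irreducible, with $T_zY'=(T_zY)^D$.

On $Y'$, each lattice $L_w$ splits according to this decomposition. Its parts in the rank-one summands $\mathcal V_c$ are constant. The remaining parts $L'_w=L_w\cap\mathcal V'$ make $Y'$ a configuration variety for $\mathcal V'$, after renumbering the surviving basis vectors. Indeed, every element of the group $H$ for $\mathcal V'$ extends to an element of $H$ that centralises $D$ and fixes $z$.

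We claim that $tL'_v\not\subset L'_u$ somewhere on $Y'$. By Lemma 3.1, $f=\varphi_{tv,u}$ is nonzero on $Y^\circ$. Its weight is $\alpha_{b-m}+\dots+\alpha_a$, and each summand is trivial on $D$. So $f$ involves only $D$-invariant generators of the polynomial ring $R$. The locus $Y'\cap Y^\circ$ is obtained by setting the other generators to zero. Hence $f|_{Y'\cap Y^\circ}\ne0$, and $tL_v\not\subset L_u$ somewhere on $Y'$. The constant parts satisfy the inclusion, because they do at $z$. This proves the claim.

Since $\dim L'_v/L'_u=2$, Lemma 4.1 gives a node $w$ with $L'_u\subsetneq L'_w\subsetneq L'_v$ on $Y'$. Evaluating at $z$ shows that $a<\deg w<b$.

The indices $a,a+1,b,b+1$ all survive in $\mathcal V'$. By (3) for $Y'$, the functions
$$x^u_{ab}-x^w_{ab}\qquad\text{and}\qquad x^w_{a+1,b+1}-x^v_{a+1,b+1}$$
have zero differential on $T_zY'$. They are $D$-invariant, so they have zero differential on all of $T_zY$.

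By Proposition 3.3, $u$ is connected to $w$ in $G[a,b)$, and $w$ is connected to $v$ in $G[a+1,b+1)$. Every edge in these two graphs has degree difference less than $s$, so the induction hypothesis applies. ∎

## 5. Proof of Theorem A

### Part 1

Construct a point of $Z_\Delta$ one triangle at a time, starting from the side $0n$. At a triangle $a<c<b$, the incident lattices $L_a,L_b$ have already been chosen, and $L_c$ must be incident with both.

Rescale so that $\deg L_b=d_a+\rho$ and $\deg L_c=d_a+\sigma$. Then $L_a\subset L_b\subset t^{-1}L_a$. By (I1) and (I2), the possible $L_c$ are all the subspaces of the prescribed degree with
$$L_a\subset L_c\subset L_b\quad(\sigma\le\rho),\qquad\text{or}\qquad L_b\subset L_c\subset t^{-1}L_a\quad(\sigma>\rho).$$
Each step is thus a Grassmann bundle with fibre $\mathrm{Gr}_{acb}$, which also gives the Poincaré polynomial. In both cases,
$$\dim\mathrm{Gr}_{acb}=\tfrac12\big(h(a,c)+h(c,b)-h(a,b)\big).$$
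The sum over all triangles telescopes to (2). So $Z_\Delta$ is an irreducible component. ∎

### Part 2

The first lemma is a variant of the bundle argument in [FM1, §2].

**Lemma 5.1.** *Let $ab$ be a chord of a component $Z$. Then $Z$ is a Zariski-locally trivial bundle over a component $Z'$ of $X'=X(d_0,\dots,d_a,d_b,\dots,d_n)$, with fibre a component $Z''$ of $X''=X(d_a,\dots,d_b)$. In particular, $Z$ is smooth if and only if $Z'$ and $Z''$ are. Chords of $Z'$ and $Z''$ are chords of $Z$.*

*Proof.* Let $X_{ab}\subset X(\mathbf d)$ be the locus where $L_a,L_b$ are incident. Forgetting the vertices strictly between $a$ and $b$ gives a map $X_{ab}\to X'$.

Locally on $X'$, choose a $\mathbb C[[t]]$-basis of $L_a$ adapted to the subbundle $t^rL_b/tL_a\subset L_a/tL_a$, for the appropriate $r$. This identifies $(L_a,L_b)$ with $(\Lambda_{d_a},\Lambda_{d_b})$ and trivialises the map, with fibre $X''$.

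The transition functions lie in the stabiliser of that pair. This stabiliser acts on $X''$ through the unit group of a finite-dimensional algebra, which is connected. So it preserves each component of $X''$.

Hence $X_{ab}$ is a finite union of irreducible closed subbundles, one for each pair of components $(Z',Z'')$. The component $Z$ lies in one of them and therefore equals it. The remaining assertions follow. ∎

**Lemma 5.2.** *If $n\ge3$, every smooth component $Z$ of $X(\mathbf d)$ has a chord.*

*Proof.* Suppose $Z$ has no chord. Then adjacent vertices of the polygon have different colours. Otherwise, by (I1), their lattices would agree up to a power of $t$, and a neighbouring side would give a chord.

*Step 1: the dependence graph.* Let $1\le j-i\le m-1$, and let $J\subset\mathbb Z/m$ be the set of residues of $[i,j)$. Apart from the fixed nodes, $G[i,j)$ has one node for each vertex with colour in $J$. Call a maximal run of such vertices around the polygon a *$J$-arc*. We claim that
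$$c(i,j)=\#\{J\text{-arcs containing neither }0\text{ nor }n\}.\tag{5}$$

Each arc is connected in $G[i,j)$ by (I1), and arcs containing $0$ or $n$ are connected to the fixed nodes. By Proposition 4.2, it remains to show that incidence edges make no further connections. An incidence edge between two vertices is a side, since there are no chords.

Now consider an incidence edge $v\preceq\Lambda_d$, where $v$ belongs to a vertex. Let $P\subset GL(\mathcal V)$ be the stabiliser of $(\Lambda_{d_0},\Lambda_{d_n})$. As in Lemma 5.1, it preserves $Z$. Therefore
$$L_v\subset\bigcap_{g\in P}g\Lambda_d=\Lambda_{d'},$$
where $d'$ is the largest integer at most $d$ that is congruent to $d_0$ or $d_n$. We have $\deg v\le d'\le d$ and $t\Lambda_{d'}\subset t\Lambda_d\subset L_v$. So $L_v$ is incident with one of $L_0,L_n$ whose colour lies in $J$. As there are no chords, $v$ lies in the arc containing that vertex.

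The case $\Lambda_d\preceq v$ is the same, with sums in place of intersections. This proves (5).

*Step 2: counting.* Fix a cut $\{J,J^c\}$. Let $2\kappa$ be the number of sides of the polygon whose endpoints it separates. Let $\varepsilon=1$ if the side $0n$ is one of them, and $\varepsilon=0$ otherwise. By (2), the cut contributes $\kappa-\varepsilon$ to $\dim Z$.

If $\kappa\ge1$, there are $2\kappa$ arcs for $J$ and $J^c$ together, and $1+\varepsilon$ of them contain $0$ or $n$. By (5) and Theorem B, the cut then contributes $2\kappa-1-\varepsilon$ to $\dim T_zZ$. If $\kappa=0$, both contributions vanish. Hence
$$0=\dim T_zZ-\dim Z=\sum_{\text{cuts with }\kappa\ge1}(\kappa-1).$$
So there is at most one $J$-arc for every proper cyclic interval $J$.

*Step 3: the contradiction.* Taking $J$ to be a single colour shows that all vertices have different colours. Taking $J$ to contain exactly two of the colours used shows that cyclically consecutive colours belong to adjacent vertices. Thus, in one of its two directions, the polygon runs exactly once around $\mathbb Z/m$.

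By (I1), suitable translates of the lattices, listed in that direction, form a chain
$$M_0\subset M_1\subset\dots\subset M_n\subset t^{-1}M_0.$$
All pairs are then incident. Since $n\ge3$, there is a chord, which is a contradiction. ∎

We can now finish the proof of Theorem A. Let $Z$ be smooth, and cut the polygon along a maximal noncrossing set of chords. By Lemma 5.1, each region carries a smooth component with no chord. By Lemma 5.2, each region is a triangle. Thus (a) implies (d).

If $\Delta$ is a triangulation by chords, then $Z\subset Z_\Delta$, and so $Z=Z_\Delta$. Thus (d) implies (c). Part 1 shows that (c) implies (b), and (b) clearly implies (a). ∎

**Remark 5.3.** For $m=2$, the incidence graph on lattices up to powers of $t$ is the Bruhat–Tits tree. A closed walk in a tree backtracks, so every polygon of lattices with at least four vertices has an incident diagonal. Incidence is a closed condition, so every component with $n\ge 3$ has a chord. By Lemma 5.1, condition (d) always holds. This recovers the iterated $\mathbb P^1$-bundles of Fung and Schäfer.

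## 6. Tableaux, webs and sharpness

For a standard tableau $T$ of shape $\lambda$, let $K^T$ be the Springer component on which the generic type of $F_b$ is the shape formed by the entries $1,\dots,b$. Let $T_{ab}$ be the jeu de taquin rectification of the part of $T$ with entries $a+1,\dots,b$. We use two known results.

* The generic type of $F_b/F_a$ on $K^T$ is the shape of $T_{ab}$ [vL, §§3–4].
* The Springer components of type $(k,k,k)$ are indexed bijectively by the non-elliptic $\mathfrak{sl}_3$-webs $w$ with $3k$ like-oriented endpoints. A generic point of the component $Z(w)$ extends to an assignment of lattices, up to powers of $t$, to the faces of $w$, with incident lattices on adjacent faces [FKK, Theorem 1.4].

**Corollary C.**

1. *For balanced $\lambda$, the component $K^T$ is smooth if and only if the diagonals $ab$ for which $T_{ab}$ has balanced shape contain a triangulation. It suffices to test any one maximal noncrossing set of these diagonals.*
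2. *For $\lambda=(k,k,k)$, the component $Z(w)$ is smooth if and only if $w$ is a forest.*

*Proof.* The first assertion is Theorem A combined with [vL].

For the second, draw $w$ in the polygon, with one endpoint on each side other than $0n$. Any diagonal that can be drawn so as to cross $w$ at most once is a chord of $Z(w)$.

Suppose $w$ is a forest. There are two consecutive sides such that one carries no endpoint, or their endpoints are joined by an edge, or their endpoints have a common neighbour. The diagonal cutting off these two sides can be drawn to cross $w$ at most once. Cutting and repeating gives a triangulation by chords, so $Z(w)$ is smooth.

Conversely, suppose $Z(w)=Z_\Delta$. In the tree dual to $\Delta$, delete the edges crossing sides or diagonals whose endpoints have equal colours. Each triangle retains three, two or no edges. Orient these edges by the colour differences, and suppress the bivalent and isolated vertices. The result is a forest web $w'$, which is non-elliptic and crosses each diagonal of $\Delta$ at most once. Hence $Z(w')=Z_\Delta=Z(w)$, and $w=w'$. ∎

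For example, take $m=3$, and let $T$ have rows $125$, $34$, $67$. The diagonals $13$ and $46$ are chords. The remaining hexagon $0,1,3,4,6,7$ has no chord, so $K^T$ is singular. This is the singular component found by direct computation in [FM1].

**Proposition D.** *The Springer fibre of type $(3,3,1)$ has a smooth component of dimension $5$ with second Betti number $6$. This component is not an iterated bundle of Grassmannians.*

*Proof.* Fix a point $p_0$ and a line $l_0$ in $\mathbb P^2$ with $p_0\notin l_0$, and regard them as subspaces of $\mathbb C^3$. On
$$V=(\mathbb C^3/p_0)\oplus\mathbb C^3\oplus l_0,$$
let $N$ act by the natural maps $l_0\to\mathbb C^3\to\mathbb C^3/p_0\to0$. Its Jordan type is $(3,3,1)$.

Let $Z$ parametrise points $p,p'$ and lines $l,l'$ in $\mathbb P^2$ with
$$p_0,p\in l,\qquad p,p'\in l',\qquad p'\in l_0.$$
The flags
$$l/p_0\ \subset\ (\mathbb C^3/p_0)\oplus p\ \subset\ (\mathbb C^3/p_0)\oplus l'\ \subset\ (\mathbb C^3/p_0)\oplus\mathbb C^3\oplus p'\ \subset\ V$$
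embed $Z$ in the Spaltenstein variety of type $(1,3,4,6,7)$, which has dimension $3$ by (1).

Forgetting $l'$ exhibits $Z$ as the blow-up of $\mathrm{Bl}_{p_0}\mathbb P^2\times l_0$ along the locus $p=p'$. Since $p_0\notin l_0$, this locus is a smooth curve, cut out transversally. So $Z$ is a smooth three-dimensional component with $b_2=4$.

Refining the two steps of dimension two to complete flags gives a $\mathbb P^1\times\mathbb P^1$-bundle over $Z$ inside the Springer fibre. It has dimension $5$, so it is a component by (1), and it has $b_2=6$. In an iterated bundle of Grassmannians, each nontrivial stage adds exactly one to $b_2$ and at least one to the dimension. Such a bundle therefore has $b_2\le\dim$. ∎
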